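\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbf{1}}

\title{Orthogonal measurements give the quantum discord\\ of every two-qubit state to within 0.007 bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error made by restricting the quantum discord of two qubits to orthogonal measurements is bounded over the whole state space. We prove that its worst-case value lies between 0.006 and 0.007 bit. The upper bound is met by measuring along one of the elements of the optimal generalized measurement, and the lower bound comes from an explicit state of rank 3. It follows that decompositions with 2 elements give the entanglement of formation of any $2\otimes N$ state of rank 2 to within 0.007 bit, and that two signal states come equally close to the Holevo capacity of any qubit channel. We also obtain a closed formula, free of minimization, for the discord of any two-qubit state with an error below 0.007 bit.
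\end{abstract}

\section*{Introduction}

Quantum discord \cite{zurek,vedral} measures the part of the correlations in a bipartite state that cannot be extracted by measuring one party. Its definition calls for an optimization over all generalized measurements (POVMs), whereas most calculations consider only orthogonal ones. The two prescriptions differ already for two qubits \cite{chen}, so one needs to know how large the difference can be.

Galve, Giorgi and Zambrini \cite{galve} proved that it vanishes for states of rank 2. For ranks 3 and 4 they sampled $10^5$ random states, found deviations of at most about $10^{-3}$, and conjectured that orthogonal measurements are almost sufficient. Later work has dealt mostly with special families. Optimal POVMs for X states were described in \cite{shi,sabapathy}. The worst-case error of a popular X-state formula \cite{ali} was explored numerically in \cite{huang,namkung}, and \cite{namkung} contains a state for which a POVM gains 0.0016 bit over all orthogonal measurements. If the unmeasured qubit is classical there is no gain, by Shor's conjecture on accessible information, proved for qubits by Keil \cite{keil} and recently in all dimensions \cite{shor}. For general states, Yu et al.\ \cite{yu} derived computable upper and lower bounds from the tangle \cite{osborne} and the concurrence \cite{hildebrand,hellmund} of rank 2 states. These bounds depend on the state, and in their sample they missed the discord by up to about 0.1 bit. To our knowledge, no small bound has been proved for all states, and the size of the worst case was unknown.

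In this Letter we show that the largest deviation over all two-qubit states lies between 0.006 and 0.007 bit. This establishes the almost sufficiency of orthogonal measurements with no exceptional states, and shows that the worst case is several times larger than the deviations found in \cite{galve,namkung}. We then draw the consequences for entanglement of formation and for qubit channels. Finally, we give a closed formula for the discord with the same guaranteed accuracy. The numerical input to the proofs consists only of values of elementary functions at a few stated points.

\section*{Quantum discord}

Let $\varrho_{AB}$ be a state of two qubits and put $\Phi(X)=\Tr_B[(\id\otimes X)\varrho_{AB}]$. A POVM $\{E_i\}$ on $B$ has outcome probabilities $P_i=\Tr\,\Phi(E_i)$ and conditional entropy $S(A|\{E_i\})=\sum_iP_i\,S(\Phi(E_i)/P_i)$, where $S$ is the von Neumann entropy. The discord is
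\begin{equation}
\delta=S(\varrho_B)-S(\varrho_{AB})+\min_{\{E_i\}}S(A|\{E_i\}).
\end{equation}
By concavity of $S$, elements of rank 1 suffice. We write $\delta_\perp\geq\delta$ for the same quantity with the minimum restricted to orthogonal measurements $\{\Pi,\id-\Pi\}$, where $\Pi$ is a rank 1 projector. Results are stated in bits. In the proofs entropies are in natural units, and $L=\ln2$.

In Bloch form, let $R_{\mu\nu}=\Tr[\varrho_{AB}\,\sigma_\mu\otimes\sigma_\nu]$ for $\mu,\nu=0,\dots,3$, and let $J=\mathrm{diag}(1,-1,-1,-1)$. For $X=\sum_\nu x_\nu\sigma_\nu$ we have
\begin{equation}
\Phi(X)=\tfrac12\sum_\mu(Rx)_\mu\sigma_\mu,\qquad \det X=x^TJx,\qquad 4\det\Phi(X)=x^TR^TJRx .
\end{equation}
Positive operators form the Lorentz cone $x_0\geq|\vec x|$, and those of rank 1 lie on its boundary. We use the following theorem of Hildebrand (sect.~4 of \cite{hildebrand}, see also \cite{hellmund}).

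\begin{quote}
(H) Let the real $4\times4$ matrix $\Upsilon$ map the Lorentz cone into itself. Then the eigenvalues of $J\Upsilon^TJ\Upsilon$ are real. If $\omega$ is the second largest, counting multiplicity, then $Q=\Upsilon^TJ\Upsilon-\omega J$ is positive semidefinite. For $x$ in the interior of the cone, $\sqrt{x^TQx}$ is the minimum of $\sum_i\sqrt{x_i^T\Upsilon^TJ\Upsilon x_i}$ over all decompositions $x=\sum_ix_i$ into boundary vectors, and two vectors suffice to attain it.
\end{quote}

With $\Upsilon=R$, this provides a seminorm $\|X\|=\sqrt{x^TQx}$ on Hermitian operators such that
\begin{equation}\label{seminorm}
\|\Pi\|=2\sqrt{\det\Phi(\Pi)}\quad\text{for every rank 1 projector }\Pi .
\end{equation}

\section*{Uniform bound through complementary outcomes}

\textbf{Theorem 1}. Let $\varrho_{AB}$ be any two-qubit state, and let $\{E_i=2\alpha_i\Pi_i\}$ be any POVM on $B$ with $\alpha_i>0$ and $\Pi_i$ rank 1 projectors. Then for some $j$
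\begin{equation}
S(A|\{\Pi_j,\id-\Pi_j\})-S(A|\{E_i\})\leq g_0:=0.00485\ \text{nat}<0.007\ \text{bit}.
\end{equation}
In particular $\delta_\perp-\delta<0.007$ bit.

\medskip
Completing a rank 1 element to an orthogonal measurement is a familiar step in the simulation of POVMs \cite{oszmaniec}. Here it is useful because the difference between the determinants of two complementary outcomes averages exactly to zero. To convert this into a statement about entropy, we define $\psi:[0,L]\to[0,1]$ by
\begin{equation}
\psi(S(\sigma))=4\det\sigma\quad\text{for every qubit state }\sigma .
\end{equation}
The loss in Theorem 1 is governed by the third derivative of $\psi$. Lemma 1 collects the properties of this function, and Lemma 2 reduces the theorem to inequalities in one variable.

\medskip\noindent
\textbf{Lemma 1}. Put $W=-\psi'''$ and $\lambda=0.271$. On $(0,L]$:

(a) $\psi$ is increasing and convex, and $W$ is positive, decreasing and log-convex;

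(b) $\psi^{2/3}$ is concave, and $8\psi\leq\psi'^{\,3}$;

(c) $W(y)\geq0.2025\,(y+\lambda)^{-4}$.

\medskip\noindent
\textbf{Proof}. A qubit whose Bloch vector has length $\tanh\theta$ has entropy $y=\ln(2\cosh\theta)-\theta\tanh\theta$, so $dy/d\theta=-\theta/\cosh^2\theta$. Primes denote $d/dy$ and dots denote $d/d\theta$. Differentiation gives
\begin{equation}\label{derivs}
\psi=\frac1{\cosh^2\theta},\quad \psi'=\frac{2\tanh\theta}{\theta},\quad
\psi''=\frac{\sinh2\theta-2\theta}{\theta^3},\quad W=M(\theta)\cosh^2\theta,
\end{equation}
where
\begin{align}
M(\theta)&=\frac{2\theta\cosh2\theta-3\sinh2\theta+4\theta}{\theta^5}
=16\int_0^1\!\!\int_0^1x^2(1-x)^2\cosh(2\theta xz)\,dx\,dz\nonumber\\
&=\sum_{k\geq0}M_k\theta^{2k},\qquad M_k=\frac{2^{2k+5}(2k+2)}{(2k+5)!}.
\end{align}
This proves (a), except for log-convexity.

Concavity of $\psi^{2/3}$ means $3\psi\psi''\leq\psi'^{\,2}$, that is, $3(\sinh2\theta-2\theta)\leq2\theta(\cosh2\theta-1)$. This holds term by term in the power series. The same inequality makes $\psi/\psi'^{\,3}$ increasing in $y$, and its value at $y=L$ is $1/8$. Hence (b).

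Next we show that $V=W^{-1/4}$ is concave. From (\ref{derivs}),
\begin{equation}\label{Vprime}
4V'=\left(\frac{\cosh^2\theta}{M}\right)^{1/4}\left[\frac{2\sinh\theta}{\theta}+\frac{\dot M\cosh\theta}{\theta M}\right],
\end{equation}
and we need this to increase with $\theta$. The ratio of $M_k$ to the corresponding coefficient of $\cosh^2\theta$ is $8/15$ for $k=0$, and $64/[(2k+1)(2k+3)(2k+4)(2k+5)]$ for $k\geq1$. A quotient of power series with positive coefficients decreases when the ratios of the coefficients decrease. So the first factor in (\ref{Vprime}) increases, as does $\sinh\theta/\theta$.

For the last term in (\ref{Vprime}) we distinguish two ranges. For $\theta\geq2$ it is the product of the increasing functions $\cosh\theta/\theta$ and $\dot M/M$, since the integral representation shows that $M$ is log-convex. For $\theta\leq2$ we use
\[
\frac{(2k+2)M_{k+1}}{M_k}=\frac{4(2k+4)}{(2k+6)(2k+7)}\leq\frac8{21},
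\]
which gives $\dot M/M\leq8\theta/21\leq\tanh\theta$. The term is then the product of the increasing functions $\cosh\theta/M$ and $\dot M/\theta$.

Thus $V$ is concave, which implies that $W$ is log-convex. At $e^{2\theta}=20$ one has $y=0.19144$, $W=4.4588$ and $-W'/W=8.655$. Since $V$ lies below its tangent at this point, $W(y)\geq0.203\,(y+0.2708)^{-4}$, and (c) follows. QED

\medskip
For $0<s<L$ define $K$ by
\begin{equation}\label{taylor}
\psi(y)=\psi(s)+\psi'(s)(y-s)+K(y)(y-s)^2 ,
\end{equation}
and introduce three functions of $s$:
\begin{equation}\label{defs}
\ell=\frac{s(L-s)}{L},\qquad m=\frac{0.135}{(s+\lambda)^4},\qquad D=K(0)-K(L).
\end{equation}
Here $K(0)=[s\psi'(s)-\psi(s)]/s^2$ and $K(L)=[1-\psi(s)-(L-s)\psi'(s)]/(L-s)^2$.

The function $K(y)$ is the divided difference $\psi[s,s,y]$. The Hermite--Genocchi formula therefore gives, for $0\leq v<u\leq L$,
\begin{equation}\label{HG}
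K(v)-K(u)=(u-v)\int W\big((\tau_0+\tau_1)s+\tau_2u+\tau_3v\big)\,d\tau .
\end{equation}
The integral runs over the simplex $\tau_j\geq0$, $\sum_j\tau_j=1$, of volume $1/6$, and the case $v=0$ follows by monotone convergence. So $K$ decreases in $y$. Taking $(u,v)=(L,0)$ shows that $D$ is a positive, decreasing and log-convex function of $s$, because $W$ has these properties.

Now suppose that $s=pu+(1-p)v$ with $v<s<u$, and put $t=p(u-s)=p(1-p)(u-v)$. The third divided difference of $1/(y+\lambda)$ at points $y_j$ is $-1/\prod_j(y_j+\lambda)$. Lemma 1(c) and (\ref{HG}) then yield
\begin{equation}\label{cubic}
K(v)-K(u)\geq\frac{0.2025\,(u-v)}{6(s+\lambda)^2(u+\lambda)(v+\lambda)}\geq mt ,
\end{equation}
where the last step uses $4p(1-p)(u+\lambda)(v+\lambda)\leq(s+\lambda)^2$. For $(u,v)=(L,0)$ we have $t=\ell$, so $D\geq m\ell$.

\medskip\noindent
\textbf{Lemma 2}. In the setting of Theorem 1, let
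\[
s=\min_jS(A|\{\Pi_j,\id-\Pi_j\}),\qquad g=s-S(A|\{E_i\}),
\]
and assume $0<s<L$. Suppose that $\epsilon\geq0$ and $0\leq c<\psi'(s)$ satisfy, with $\eta=c/\psi'(s)$,
\begin{equation}\label{conds}
\text{(i)}\ \ D\ell^2\leq\epsilon+c\ell,\qquad
\text{(ii)}\ \ 4c^3\leq27m\epsilon^2,\qquad
\text{(iii)}\ \ \tfrac12\psi(s)\left[(1-\eta)^{-3}-1-3\eta\right]\leq\epsilon .
\end{equation}
Then $g\leq2\epsilon/[\psi'(s)-c]$.

\medskip\noindent
\textbf{Proof}. Let $p_i=\Tr\,\Phi(\Pi_i)$. Let $u_i$ and $v_i$ be the entropies of $A$ conditioned on $\Pi_i$ and on $\id-\Pi_i$, chosen arbitrarily in $[0,L]$ for an outcome of probability zero. Put $t_i=p_i(u_i-s)$. Completeness reads $\sum_i\alpha_i=1$ and $\sum_i\alpha_i\Pi_i=\id/2$, so
\[
\sum_i\alpha_i(2p_i-1)=0,\qquad \sum_i\alpha_it_i=-g/2 .
\]
The function $\det\Phi(X)-\det\Phi(\id-X)$ is affine in $X$, because the quadratic parts cancel, and it vanishes at $X=\id/2$. Hence
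\begin{equation}\label{sumrule}
\sum_i\alpha_i\left[p_i^2\psi(u_i)-(1-p_i)^2\psi(v_i)\right]=0 .
\end{equation}
Dropping the index, define
\begin{equation}\label{fdef}
f=p^2\psi(u)-(1-p)^2\psi(v)-(2p-1)\psi(s)-[\psi'(s)-c]\,t .
\end{equation}
The three averages above give $\sum_i\alpha_if_i=[\psi'(s)-c]\,g/2$. It is therefore enough to prove $f\leq\epsilon$ for each outcome. By the definition of $s$, we have $pu+(1-p)v\geq s$.

\emph{Case $pu\leq s$.} If $p=0$ then $v\geq s$ and $f\leq0$. If $p=1$ then $u=s$ and $f=0$. Otherwise we lower $v$, keeping it nonnegative, until $pu+(1-p)v=s$. This can only increase $f$. Now $(1-p)(v-s)=-t$, and inserting (\ref{taylor}) in (\ref{fdef}) gives
\begin{equation}
f=ct+t^2\,[K(u)-K(v)] .
\end{equation}
If $t\geq0$, eq.~(\ref{cubic}) and (ii) give $f\leq ct-mt^3\leq\sqrt{4c^3/(27m)}\leq\epsilon$. If $t<0$, then $u<s<v$ and
\[
\frac1{|t|}=\frac1{s-u}+\frac1{v-s}\geq\frac1s+\frac1{L-s}=\frac1\ell .
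\]
So $t\in[-\ell,0]$ and $f\leq ct+Dt^2$. This convex function is at most $\epsilon$ at both ends of the interval, by (i).

\emph{Case $pu>s$.} Put $p_1=s/u$ and $p_2=\sqrt{\psi(s)/\psi(u)}$, both smaller than 1. By Lemma 1(b), $\sqrt\psi$ is concave. The triangle inequality for the seminorm (\ref{seminorm}), applied to the measurement that attains $s$, thus gives $\|\id\|\leq\sqrt{\psi(s)}$. From $\|\id-\Pi\|\geq\|\Pi\|-\|\id\|$ we obtain
\[
(1-p)\sqrt{\psi(v)}\geq p\sqrt{\psi(u)}-\sqrt{\psi(s)} .
\]
Writing $(x)_+=\max(x,0)$, it follows that $f\leq\bar f(p)$, where
\[
\bar f(p)=p^2\psi(u)-\left(p\sqrt{\psi(u)}-\sqrt{\psi(s)}\right)_+^2-(2p-1)\psi(s)-[\psi'(s)-c]\,p\,(u-s).
\]
Concavity of $\psi^{2/3}$ gives $\psi(u)\leq\psi(s)Z^{3/2}$ with $Z=1+\frac23(u-s)\psi'(s)/\psi(s)$. For $p_2\leq p\leq1$ we therefore have
\begin{align*}
\bar f(p)&=p\left\{2\sqrt{\psi(u)\psi(s)}-2\psi(s)-[\psi'(s)-c](u-s)\right\}\\
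&\leq p\,\psi(s)\left\{2Z^{3/4}-2-\tfrac32(1-\eta)(Z-1)\right\}.
\end{align*}
The last bracket is largest at $Z=(1-\eta)^{-4}$, where it equals $\frac12[(1-\eta)^{-3}-1-3\eta]$. So $\bar f(p)\leq\epsilon$ by (iii).

The range $p_1<p<p_2$ remains. On $[0,p_2]$ the function $\bar f$ is a convex quadratic, and we have just seen that $\bar f(p_2)\leq\epsilon$. Its value at $p_1$ is (\ref{fdef}) with $v=0$ and $pu=s$, which the first case bounds by $\epsilon$. Hence $\bar f\leq\epsilon$ between the two points. QED

\medskip\noindent
\textbf{Proof of Theorem 1}. Let $s$ and $g$ be as in Lemma 2. If $s=0$ then $g\leq0$. If $s=L$, all the conditional states involved are maximally mixed and $g=0$. For the other values of $s$ we choose $c$ and $\epsilon$. We label by $\nu=e^{2\theta}$ the points
\begin{equation}\label{nodes}
s_\nu=\ln\Big(1+\frac1\nu\Big)+\frac{\ln\nu}{\nu+1},\qquad
\psi(s_\nu)=\frac{4\nu}{(\nu+1)^2},\qquad
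\psi'(s_\nu)=\frac{4(\nu-1)}{(\nu+1)\ln\nu}.
\end{equation}

\emph{Small and large $s$.} The choice $c=0$, $\epsilon=D\ell^2$ satisfies (\ref{conds}), so $g\leq2D\ell^2/\psi'$. Since $D\leq K(0)$ and $\ell\leq s$, this is at most $2(s-\psi/\psi')$. The latter increases with $s$ and is below $0.0044$ at $s_{450}$, which settles $s\leq s_{450}$. For $s\geq s_4>L/2$, both $D$ and $\ell$ decrease while $\psi'$ increases, and $2D\ell^2/\psi'<0.0044$ at $s_4$. This settles $s\geq s_4$.

\emph{The range $s_{450}\leq s\leq s_4$.} Put
\begin{equation}
k=\left(\frac{D}{m\ell}\right)^{1/3}\geq1,\qquad \Gamma=\frac{kD\ell^2}{2(\psi'-0.065)} .
\end{equation}
We claim that throughout this range
\begin{equation}\label{claim}
\tfrac34D\ell\leq0.065,\qquad \Gamma\leq g_0 .
\end{equation}
Granting this, take
\[
c=D\ell\,(1-k/4)_+\leq0.065,\qquad \epsilon=\tfrac12g_0(\psi'-c)\geq\tfrac14kD\ell^2 .
\]
Condition (i) is immediate. Condition (ii) follows from $m=D/(k^3\ell)$ and $k(1-k/4)^3\leq27/64$. For (iii), note that $\psi'\geq\psi'(s_{450})>0.65$. Thus $\eta\leq0.1$, and so $(1-\eta)^{-3}-1-3\eta\leq7.2\,\eta^2$. By Lemma 1(b), the left side of (iii) is at most
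\[
3.6\,c^2\psi/\psi'^{\,2}\leq0.45\,c^2\psi'\leq0.45\,g_0\psi'\leq\epsilon .
\]
Lemma 2 now gives $g\leq g_0$.

It remains to prove (\ref{claim}). We know that $D$ is log-convex in $s$. So is $\Gamma/\ell^2$, which is proportional to
\[
D^{4/3}\cdot(\psi'-0.065)^{-1}\cdot\ell^{-1/3}(s+\lambda)^{4/3}.
\]
Indeed, $\psi'$ is concave, and the logarithm of the last factor has second derivative
\[
\frac13\left[\frac1{s^2}+\frac1{(L-s)^2}-\frac4{(s+\lambda)^2}\right]\geq0 .
\]
This inequality holds for $s\leq1/4$ because $2s\leq s+\lambda$. It holds for $s\geq1/4$ because then $4/(s+\lambda)^2\leq16<8/L^2\leq s^{-2}+(L-s)^{-2}$.

Let $s=(1-\mu)a+\mu b$ with $0\leq\mu\leq1$ and $0<a<b<L$. Hoeffding's lemma \cite{hoeffding} gives $s\leq a^{1-\mu}b^\mu\exp[\frac18\ln^2(b/a)]$, and likewise for $L-s$. Hence
\begin{equation}\label{chi}
\ell(s)\leq\chi\,\ell(a)^{1-\mu}\ell(b)^\mu,\qquad
\chi=\exp\left[\frac18\ln^2\frac ba+\frac18\ln^2\frac{L-a}{L-b}\right].
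\end{equation}
Combining (\ref{chi}) with log-convexity, we find that on all of $[a,b]$ the function $D\ell$ is at most $\chi$ times its larger endpoint value, and $\Gamma$ is at most $\chi^2$ times its larger endpoint value. Table~\ref{tab1} lists these values for eight intervals that cover the range. It gives $\frac34D\ell\leq\frac34(0.0816)\sqrt{1.126}<0.065$ and $\Gamma<0.00483$, the largest product being $0.00463\times1.041$. This proves (\ref{claim}). QED

\begin{table}[t]
\caption{Values at the points $s_\nu$ of eq.~(\ref{nodes}). The last three columns are rounded upwards. The factor $\chi^2$ refers to the interval between a row and the next one.}
\label{tab1}
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|c|}
\hline
$\nu$&$s_\nu$&$\psi'$&$D$&$D\ell$&$10^3\,\Gamma$&$\chi^2$\\
\hline
450&0.01577&0.6518&4.544&0.0701&2.26&1.126\\
200&0.03135&0.7474&2.584&0.0774&2.97&1.115\\
90&0.06050&0.8694&1.477&0.0816&3.75&1.057\\
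50&0.09651&0.9824&0.9770&0.0812&4.29&1.041\\
30&0.14251&1.1002&0.6832&0.0774&4.63&1.025\\
20&0.19144&1.2081&0.5165&0.0716&4.69&1.019\\
14&0.24493&1.3136&0.4063&0.0644&4.51&1.050\\
8&0.34883&1.4961&0.2849&0.0494&3.64&1.124\\
4&0.50040&1.7312&0.1955&0.0273&1.76&--\\
\hline
\end{tabular}
\end{center}
\end{table}

\section*{A rank 3 state close to the bound}

The constant in Theorem 1 cannot be lowered to 0.006 bit. By \cite{galve}, an example must have rank at least 3.

\medskip\noindent
\textbf{Theorem 2}. The rank 3 state
\begin{equation}\label{example}
\varrho_{AB}=\frac1{64}\Big[52\ket{00}\bra{00}+6\ket{01}\bra{01}+6\ket{11}\bra{11}
+3\sqrt{26}\,\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big)\Big]
\end{equation}
has $\delta_\perp-\delta>0.006$ bit.

\medskip\noindent
\textbf{Proof}. The matrix is positive and of rank 3 because $52\cdot6>9\cdot26$. Project $B$ on $\ket{x,\phi}=\sqrt{1-x}\,\ket0+e^{i\phi}\sqrt x\,\ket1$, and put $q=13-10x$ and $z=3x/q$. This outcome has probability $q/16$, and it leaves $A$ with a Bloch vector of squared length $r^2=1-z(1+z)/2$. Call the entropy of that state $y(z)$, and put $H(x)=q\,y(z)/16$. The conditional entropy of any orthogonal measurement is then
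\[
F(x)=H(x)+H(1-x)\quad\text{for some }x\in[\tfrac12,1].
\]

We have $y=L-\sum_{j\geq1}r^{2j}/[2j(2j-1)]$, together with $(dr^2/dz)^2=9/4-2r^2$ and $d^2r^2/dz^2=-1$. Therefore
\begin{equation}
\frac{d^2y}{dz^2}=\frac18\sum_{j\geq0}\frac{3-j}{2j+3}\,r^{2j}
=\frac1{16}\left[\frac{9(\mathrm{artanh}\,r-r)}{r^3}-\frac1{1-r^2}\right],\qquad
\frac{d^2H}{dx^2}=\frac{39^2}{16\,q^3}\,\frac{d^2y}{dz^2}.
\end{equation}
Keeping only the positive terms of the series gives $d^2y/dz^2\leq27/140$, so $d^2H/dx^2\leq18.4/q^3$. The series also shows that $r^{-6}\,d^2y/dz^2$ decreases with $r$. At $x=1/2$, where $r^2=455/512$, the square bracket is $8.80-8.98<0$. Since $r$ grows as $x$ decreases, $H$ is concave on $[0,\frac12]$.

As $d^2q^{-1}/dx^2=200/q^3$, we conclude that $F-0.092/q$ is concave on $[\frac12,1]$. Between two points $x_1,x_2$, the chord of $1/q$ exceeds $1/q$ by at most $(q_1^{-1/2}-q_2^{-1/2})^2$. So on $[x_1,x_2]$
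\begin{equation}\label{interp}
F(x)\geq\min\{F(x_1),F(x_2)\}-0.092\,\big(q_1^{-1/2}-q_2^{-1/2}\big)^2 .
\end{equation}
We use the following points:
\begin{center}\small
\begin{tabular}{|c|cccccccc|}
\hline
$x$&0.5&0.6&0.7&0.78&0.85&0.91&0.96&1\\
$F$&0.130028&0.130010&0.129986&0.130026&0.130168&0.130392&0.130556&0.129965\\
\hline
\end{tabular}
\end{center}
The correction in (\ref{interp}) is below $0.00012$ on each of the seven intervals. Thus every orthogonal measurement has $F>0.12984$.

Now take $x=0.78$ and the POVM with the three elements
\[
\Big(2-\frac1x\Big)\ket0\bra0,\qquad \frac1{2x}\ket{x,0}\bra{x,0},\qquad \frac1{2x}\ket{x,\pi}\bra{x,\pi}.
\]
The first outcome leaves $A$ pure, so the conditional entropy is $H(0.78)/0.78<0.12567$. Hence $\delta_\perp-\delta>0.00417>0.006\ln2$. QED

\medskip
Theorems 1 and 2 together give
\begin{equation}\label{bracket}
0.006\ \text{bit}<\sup_{\varrho_{AB}}\,(\delta_\perp-\delta)<0.007\ \text{bit}.
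\end{equation}
The state (\ref{example}) is an X state, and the formula of \cite{ali} uses only orthogonal measurements. The error of that formula can therefore exceed 0.006 bit, which is above the numerical worst-case estimate of 0.004565 bit in \cite{namkung}.

\section*{Consequences}

Ref.~\cite{galve} observed, on the basis of its sample, that decompositions with 2 elements nearly attain the entanglement of formation $E_F$ of rank 2 states. This can now be stated for all such states.

\medskip\noindent
\textbf{Corollary 1}. Every $2\otimes N$ state $\varrho_{AC}$ of rank 2 has a decomposition into two pure states whose average entanglement is below $E_F(\varrho_{AC})+0.007$ bit. For $N\geq3$ the constant cannot be replaced by 0.006.

\medskip\noindent
\textbf{Proof}. Purify $\varrho_{AC}$ with a qubit $B$. The pure-state decompositions of $\varrho_{AC}$ correspond to the rank 1 POVMs on $B$, and their average entanglement is $S(A|\{E_i\})$ \cite{koashi}. Those with two elements correspond to orthogonal measurements. Theorem 1 gives the first statement. The second follows from Theorem 2, since (\ref{example}) is purified by a qutrit $C$. QED

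\medskip
Some qubit channels need three \cite{king} or four \cite{hayashi} signal states to reach their Holevo capacity, although two suffice under known conditions \cite{berry}. The additional states never bring much.

\medskip\noindent
\textbf{Corollary 2}. For every channel from a qubit to a qubit and every input ensemble, there is an ensemble of at most two pure states, with the same average, that loses less than 0.007 bit of Holevo information. In particular, two signal states attain the Holevo capacity to within 0.007 bit.

\medskip\noindent
\textbf{Proof}. Splitting the inputs into pure states does not lower the Holevo information. Purify the average input with a qubit $B$, and apply the channel to obtain $\varrho_{AB}$. Each pure-state ensemble with this average is prepared by a rank 1 POVM on $B$, and its Holevo information is $S(\varrho_A)-S(A|\{E_i\})$. Apply Theorem 1. QED

\section*{Closed Bloch formula for quantum discord}

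Finally, the minimization can be removed altogether at the same accuracy. The lower bound of Yu et al.\ \cite{yu} rests on (H) with $\Upsilon=R$. We rescale the first row of $R$, so that the quantity minimized in (H) follows the entropy uniformly.

\medskip\noindent
\textbf{Proposition}. Let $\varrho_{AB}$ be any two-qubit state and $\vec a$ the Bloch vector of $\varrho_A$. Let $\omega$ be the second largest eigenvalue of $JR^TGR$, where $G=\mathrm{diag}(1.16,-1,-1,-1)$. With entropies in bits, both $\delta$ and $\delta_\perp$ differ by less than 0.007 from
\begin{equation}\label{formula}
S(\varrho_B)-S(\varrho_{AB})+1.457\sqrt{1.16-|\vec a|^2-\omega}-0.576 .
\end{equation}

\medskip\noindent
\textbf{Proof}. We first show that a qubit with entropy $y$ (in natural units) and Bloch length $r$ satisfies
\begin{equation}\label{uniform}
\left|\,y/L-1.457\sqrt{1.16-r^2}+0.576\,\right|<0.007 .
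\end{equation}
Since $r^2=1-\psi(y)$, this says that the two functions
\[
\xi_+(y)=\Big(\frac{y/L+0.583}{1.457}\Big)^2-0.16-\psi(y),\qquad
\xi_-(y)=\psi(y)+0.16-\Big(\frac{y/L+0.569}{1.457}\Big)^2
\]
are positive on $[0,L]$. Their third derivatives are $\xi_\pm'''=\pm W$, and substitution shows that $\xi_+(0)>0$ and $\xi_-(L)>0$. Eqs.~(\ref{derivs}) and (\ref{nodes}) give
\begin{align*}
(\xi_+,\xi_+',\xi_+'')&=(0.000775,\ -0.0197,\ 0.308)\quad\text{at }s_8,\\
(\xi_-,\xi_-',\xi_-'')&=(0.000610,\ 0.0198,\ 0.856)\quad\text{at }s_{50}.
\end{align*}
In both cases $\xi'^{\,2}<2\xi\xi''$, so the quadratic Taylor polynomial is positive everywhere. By the sign of the third derivative, that polynomial is a lower bound for $\xi_+$ on $[s_8,L]$ and for $\xi_-$ on $[0,s_{50}]$. On $[0,s_8]$ the function $\xi_+'$ is convex and ends negative. On $[s_{50},L]$ the function $\xi_-'$ is concave and starts positive. Each can therefore change sign only from $+$ to $-$, so on these intervals the minimum of $\xi_\pm$ is at an endpoint, where it is positive. This proves (\ref{uniform}).

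Now average (\ref{uniform}) over the outcomes of a rank 1 POVM, whose elements have Bloch 4-vectors $x_i$ with $\sum_ix_i=(1,0,0,0)^T$. The conditional entropy in bits differs by less than 0.007 from
\[
1.457\sum_i\sqrt{x_i^TR^TGRx_i}-0.576 .
\]
The matrix $\Upsilon=\mathrm{diag}(\sqrt{1.16},1,1,1)\,R$ maps the Lorentz cone into itself. By (H), the minimum of the sum is $\sqrt{1.16-|\vec a|^2-\omega}$, both over all rank 1 POVMs and over orthogonal measurements. QED

\medskip
In summary, orthogonal measurements overestimate the discord of two qubits by less than 0.007 bit whatever the state, and by more than 0.006 bit for the state (\ref{example}). The upper bound carries over to the entanglement of formation of $2\otimes N$ states of rank 2 and to the Holevo capacity of qubit channels, and eq.~(\ref{formula}) reaches the same accuracy with a single $4\times4$ eigenvalue problem. We have not determined the exact value of the supremum in (\ref{bracket}), nor whether an X state attains it.

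\end{document}
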